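\documentclass[aps,preprint,amsmath,amssymb,showpacs]{revtex4}
\usepackage{slashed}
\begin{document}

\title{Complete tensor unparticle contribution to the rare decay $Z\to\nu\bar\nu\gamma\gamma$ and improved bounds from LEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the complete tree-level contribution of a tensor unparticle to $Z\to\nu\bar\nu\gamma\gamma$, with independent couplings to leptons, gauge bosons and the Higgs doublet. The diphoton spectrum is obtained in closed form. LEP data on $e^+e^-\to\gamma\gamma$ give limits on the product of the lepton and photon couplings that are 70 to 18000 times stronger than those previously derived from the decay. For universal couplings the branching ratio is then below $10^{-10}$ for all scale dimensions $d>1$, four orders of magnitude under the direct limit. If the unparticle continuum extends down to 1 GeV and $1<d<2$, adding the measured $Z$ width bounds all three couplings, and the branching ratio, without any universality assumption.
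\end{abstract}

\pacs{14.80.-j, 12.90.+b, 13.38.Dg}
\maketitle

\section{Introduction}

A hidden sector with an infrared fixed point, such as that of Banks and Zaks \cite{BZ}, has a continuous mass spectrum. Georgi \cite{Georgi} observed that, if heavy fields connect it to the Standard Model (SM), its effects below a scale $\Lambda$ are described by interactions of the form
\begin{equation}
\frac{c}{\Lambda^{d_{SM}+d-4}}\,O_{SM}O_U ,
\end{equation}
where $O_U$ is an unparticle operator of scale dimension $d$. The Feynman rules for a tensor operator were given by Cheung, Keung and Yuan \cite{CKY}.

The decay $Z\to\nu\bar\nu\gamma\gamma$ is loop induced in the SM \cite{DR}, but a tensor unparticle mediates it at tree level. The 95\% confidence level (C.L.) limit from LEP, quoted for diphoton masses near 60 GeV, is \cite{OPAL1,PDG}
\begin{equation}
BR(Z\to\nu\bar\nu\gamma\gamma)<3.1\times10^{-6}. \label{direct}
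\end{equation}
\c{S}ahin \cite{Sahin} integrated the diagram with a contact $\nu\bar\nu ZU$ vertex numerically and used (\ref{direct}) to constrain the couplings for $1<d<2$. The same operators generate three more diagrams, in which the unparticle is emitted by the neutrino, the antineutrino or the $Z$.

Parts of the full calculation are known from work on massive spin-2 particles. Hagiwara, Matsumoto and Tanaka \cite{HMT} found the width for $Z$ decay into leptons and a spin-2 particle that is produced through its lepton coupling alone. The case of a universally coupled graviton was treated in Refs.~\cite{grav,CKY}, and the related decay of a spin-2 particle into $Wf\bar f'$ in Ref.~\cite{Geng}. The amplitudes for spin-2 exchange in $e^+e^-\to\gamma\gamma$ are also known \cite{HMT,CKY}. The LEP collaborations fitted them with a real coefficient \cite{L3,OPAL2,LEP}, whereas the unparticle coefficient is complex.

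In this work we integrate all four diagrams analytically for three independent couplings. We then constrain the complex coefficient with the LEP photon-pair data. This improves every entry in the table of Ref.~\cite{Sahin} and gives upper bounds on the branching ratio below (\ref{direct}).

\section{The rare decay $Z\to\nu\bar\nu\gamma\gamma$}

A symmetric traceless operator $O_U^{\mu\nu}$ has the gauge invariant interactions
\begin{equation}
{\cal L}=-\frac{O_U^{\mu\nu}}{\Lambda^{d}}\Big[\frac{i\lambda}{2}\bar\psi\gamma_\mu\overleftrightarrow{D}_{\!\nu}\psi
-\kappa\big(W^a_{\mu\alpha}W_\nu^{a\,\alpha}+B_{\mu\alpha}B_\nu{}^{\alpha}\big)
+2\eta\,(D_\mu\varphi)^\dagger D_\nu\varphi\Big], \label{lag}
\end{equation}
where $\psi$ runs over the lepton doublets and singlets and $\varphi$ is the Higgs doublet. The couplings $\lambda$ and $\kappa$ are normalized as in Refs.~\cite{CKY,Sahin}, and the model of Ref.~\cite{Sahin} has $\eta=0$. We call the couplings universal if $\lambda=\kappa=\eta$. Since $\kappa$ is common to $W^a$ and $B$, there is no $Z\gamma U$ vertex. Lepton masses are neglected.

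The propagator is $i\Delta(q^2)\Pi_{\mu\nu,\rho\sigma}$, with \cite{CKY}
\begin{align}
\Delta(q^2)&=Z_d\,(-q^2-i0)^{d-2},\qquad Z_d=-\frac{\Gamma(2-d)}{(4\pi)^{2d-2}\,\Gamma(d)}, \label{prop}\\
\Pi_{\mu\nu,\rho\sigma}&=\tfrac12(\pi_{\mu\rho}\pi_{\nu\sigma}+\pi_{\mu\sigma}\pi_{\nu\rho})-\tfrac13\pi_{\mu\nu}\pi_{\rho\sigma},\qquad
\pi_{\mu\nu}=-g_{\mu\nu}+\frac{q_\mu q_\nu}{q^2}.
\end{align}
Here $Z_d$ is the usual factor $A_d/(2\sin d\pi)$, and $d$ is not an integer.

We write the momenta as $Z(Q)\to\nu(p_1)\bar\nu(p_2)\gamma(k_1)\gamma(k_2)$, with $q=k_1+k_2$ and $P=p_1+p_2$. In units $m_Z=1$ we define
\begin{gather}
x=q^2,\quad s=P^2,\quad t=(p_1+q)^2,\quad u=(p_2+q)^2,\quad w=1-s,\nonumber\\
\tau=t+u=w+x,\qquad K^2=\tau^2-4x,\qquad \zeta^2=tu-x .
\end{gather}

The two-photon matrix element $T_{\mu\nu}$ of the gauge operator is conserved and traceless, so only the spin-2 part of the propagator contributes. For each of the two states with opposite photon helicities $T_{\mu\nu}T^{*\mu\nu}=x^2$, and $T_{\mu\nu}$ vanishes for equal helicities. The phase space of two identical photons has volume $1/16\pi$. Rotational invariance therefore gives
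\begin{equation}
\int d\Pi_{\gamma\gamma}\sum T_{\mu\nu}T^*_{\rho\sigma}=\frac{x^2}{40\pi}\,\Pi_{\mu\nu,\rho\sigma}. \label{photons}
\end{equation}

It remains to calculate $Z\to\nu\bar\nu U^*$. The spin-2 polarization tensors are spanned by products $n_\mu n_\nu$ with $n^2=n\cdot q=0$. For such a polarization the four diagrams add up to
\begin{equation}
{\cal M}=-\frac{g}{2\cos\theta_W\Lambda^d}\Big[\lambda L+\frac2w(\eta H-\kappa N)\Big], \label{amp}
\end{equation}
where
\begin{align}
L&=\frac{n\cdot p_1}{t}\,\bar u_1\slashed n(\slashed p_1+\slashed q)\slashed\epsilon\,v_2
+\frac{n\cdot p_2}{u}\,\bar u_1\slashed\epsilon(\slashed p_2+\slashed q)\slashed n\,v_2-H,\nonumber\\
H&=(n\cdot\epsilon)(n\cdot J),\\
N&=\big[(n\cdot Q)\epsilon-(n\cdot\epsilon)Q\big]\cdot\big[(n\cdot P)J-(n\cdot J)P\big].\nonumber
\end{align}
Here $\epsilon$ is the $Z$ polarization and $J^\mu=\bar u_1\gamma^\mu v_2$ is the left-handed neutrino current. Ref.~\cite{Sahin} keeps only the last term of $L$. The full $L$ vanishes for $\epsilon\to Q$, as gauge invariance requires, but that term alone does not.

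To sum over polarizations we regard $L$, $H$ and $N$ as linear functions of $\epsilon$ and use the null basis $p_1,p_2,j,j^*$. We take $j=J/2$, with its phase fixed by $2q\cdot j=\zeta$. With $n_{1,2}=n\cdot p_{1,2}$ and $n_j=n\cdot j$, the Dirac equation and the Fierz identity give
\begin{gather}
L(p_1)=-\frac{2n_1}{t}(\zeta n_1+xn_j),\quad L(p_2)=-\frac{2n_2}{u}(\zeta n_2+xn_j),\quad L(j)=-2n_j^2,\nonumber\\
L(j^*)=\frac{2n_1}{t}(\zeta n_j-n_1)+\frac{2n_2}{u}(\zeta n_j-n_2)+2(n_1^2+n_2^2-n_1n_2).
\end{gather}
In this basis the $Z$ polarization sum is
\begin{equation}
\sum\epsilon^\mu\epsilon^{*\nu}=\frac2s\big(j^\mu j^{*\nu}+j^{*\mu}j^\nu-p_1^\mu p_2^\nu-p_2^\mu p_1^\nu\big)+Q^\mu Q^\nu .
\end{equation}
The spin-2 sum replaces $n_\mu n_\nu n^*_\rho n^*_\sigma$ by $\Pi_{\mu\nu,\rho\sigma}$. It involves only the products $(a,b)=4x\,\pi_{\mu\nu}a^\mu b^\nu$, which are
\begin{gather}
(p_1,p_1)=(t-x)^2,\quad (p_2,p_2)=(u-x)^2,\quad (p_1,p_2)=\zeta^2-xs,\nonumber\\
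(p_1,j)=(t-x)\zeta,\quad (p_2,j)=(u-x)\zeta,\quad (j,j)=\zeta^2,\quad (j,j^*)=\zeta^2+2xs .
\end{gather}
Defining $S_{AB}=24x^2\sum AB^*$, we obtain
\begin{align}
S_{LL}={}&16(w+6x)tu+8w^2s-16x(6-6w+w^2)-8x^2(11+7w)-72x^3\nonumber\\
&+\frac{12x^2}{tu}\Big\{(4+x)\big[2(1+x)^2+\tau^2\big]-2(2+x)(3+x)\tau\Big\}-12x^4\Big(\frac1{t^2}+\frac1{u^2}\Big),\nonumber\\
S_{LH}={}&-8(w+7x)tu+8xw(2-w)+4x^2(19w-2)+12x^3-\frac{12x^3\tau(2-w)}{tu},\nonumber\\
S_{LN}={}&4s\Big[-2(w+6x)tu+w^3+2xw(w-3)+2x^2(2w-1)+9x^3+\frac{3x^2\tau(2-w)}{tu}\Big],\nonumber\\
S_{HH}={}&4\zeta^2(K^2+10x+xs)+xs(6K^2+80x),\nonumber\\
S_{HN}={}&10xs\,(2tu+\tau^2+2x-4x\tau),\nonumber\\
S_{NN}={}&2s\big[(K^2-2\zeta^2)(w^2+3x+6x^2)+4xs(3\zeta^2+10x)\big]. \label{S}
\end{align}
Their integral over the Dalitz plot defines a non-negative quadratic form in the couplings,
\begin{align}
\Phi(x)&=\int dt\,du\Big[\lambda^2S_{LL}+\frac{4\lambda}{w}(\eta S_{LH}-\kappa S_{LN})
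+\frac4{w^2}(\eta^2S_{HH}-2\kappa\eta S_{HN}+\kappa^2S_{NN})\Big]\nonumber\\
&=\lambda^2\Phi_{\lambda\lambda}+\lambda\kappa\Phi_{\lambda\kappa}+\lambda\eta\Phi_{\lambda\eta}
+\kappa^2\Phi_{\kappa\kappa}+\kappa\eta\Phi_{\kappa\eta}+\eta^2\Phi_{\eta\eta}. \label{Phi}
\end{align}

Let $\Gamma_\nu$ be the SM width into the three neutrino species. Three-body phase space gives the width $\Gamma_\nu\Phi/(768\pi^2x^2\Lambda^{2d})$ for emitting a spin-2 state of squared mass $x$. By (\ref{photons}), the four-body width follows on multiplying by $\kappa^2|\Delta|^2x^2dx/(80\pi^2\Lambda^{2d})$. We introduce the scaled coupling $\hat\lambda=\lambda|Z_d|^{1/2}(m_Z/\Lambda)^d$, and likewise $\hat\kappa$ and $\hat\eta$, and write $\hat\Phi$ for (\ref{Phi}) with scaled couplings. The diphoton spectrum is then
\begin{equation}
\frac{d\,BR}{dx}=B_0\,\hat\kappa^2\,x^{2d-4}\,\hat\Phi(x),\qquad
B_0=\frac{\Gamma_\nu/\Gamma_Z}{61440\,\pi^4}=3.34\times10^{-8}, \label{spec}
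\end{equation}
with $\Gamma_\nu/\Gamma_Z=0.20$.

The integration in (\ref{Phi}) can be done exactly. Put $t,u=(\tau\mp Kc)/2$, so that $dt\,du=\frac12K\,dw\,dc$ with $|c|\le1$ and $2\sqrt x-x\le w\le1$. With $\cosh y=\tau/(2\sqrt x)$,
\begin{equation}
\frac K2\int_{-1}^1dc\,\Big\{1,\ tu,\ \frac1{tu},\ \frac1{t^2}\Big\}
=\Big\{K,\ \frac K6(\tau^2+2x),\ \frac{4y}{\tau},\ \frac Kx\Big\}.
\end{equation}
For the remaining integration we set $\ell=-\ln x$ and $\chi=\frac\pi2-3\arcsin\frac{\sqrt x}{2}$, and define
\begin{equation}
f_1=\frac{\chi}{\sqrt{x(4-x)}},\quad f_2=\frac{\ell^2}{8}-\frac{\chi^2}{6},\quad
f_3=\frac{\ell^2}{2}+2\ell\ln(1+x)-2\,{\rm Li}_2(-x)-\frac{\pi^2}{6}.
\end{equation}
Among the integrals $m_k=\int w^k\,dw/K$, two are elementary: $m_0=\ell/2$ and $m_{-1}=f_1$. Integrating $d(w^kK)/dw$ determines the others,
\begin{equation}
(k+1)m_{k+1}+(2k+1)x\,m_k-kx(4-x)\,m_{k-1}=1-x .
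\end{equation}
Since $K^2=w^2+2xw-x(4-x)$ and $dy=dw/K$, all the integrals we need are
\begin{gather}
\int w^kK\,dw=m_{k+2}+2xm_{k+1}-x(4-x)m_k,\qquad
\int w^ky\,dw=\frac{m_0-m_{k+1}}{k+1}\quad(k\ge0),\nonumber\\
\int\frac yw\,dw=f_2,\qquad \int\frac{4y}{\tau}\,dw=f_3 .
\end{gather}
In the last two identities both sides vanish at $x=1$ and have the same derivative, equal to $f_1/2-\ell/(4x)$ and $-(1-x)\ell/[x(1+x)]$ respectively. Collecting terms, we find
\begin{align}
\Phi_{\lambda\lambda}={}&\tfrac2{15}(7-120x+2720x^2+290x^3-2535x^4-362x^5)\nonumber\\
&-4x^2(38+97x+48x^2+9x^3)\ell+24x^2(1+x)^2(4+x)f_3,\nonumber\\
\Phi_{\lambda\kappa}={}&-\tfrac8{15}(1-40x+685x^2-130x^3-620x^4+104x^5)\nonumber\\
&+8x^2(18+60x-13x^2)\ell-16x^3(6-7x)(4-x)f_1-384x^2f_2,\nonumber\\
\Phi_{\lambda\eta}={}&-\tfrac49(3-8x-252x^2+384x^3-127x^4)\nonumber\\
&-\tfrac{16}3x^2(9+48x-19x^2)\ell+\tfrac{32}3x^3(10-x)(4-x)f_1-384x^3f_2,\nonumber\\
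\Phi_{\kappa\kappa}={}&\tfrac4{15}(1-1650x^2+2960x^3-1635x^4+324x^5)\nonumber\\
&+8x^2(10-60x+15x^2-2x^3)\ell+16x^3(108-66x+19x^2-2x^3)f_1,\nonumber\\
\Phi_{\kappa\eta}={}&-\tfrac{160}9x(1-18x+45x^2-28x^3)+\tfrac{160}3x^3(9-2x)\ell-\tfrac{320}3x^3(14-13x+2x^2)f_1,\nonumber\\
\Phi_{\eta\eta}={}&\tfrac29(3+40x-1290x^2+960x^3+275x^4+12x^5)\nonumber\\
&+\tfrac{20}3x^2(6-6x-x^2)\ell+\tfrac{40}3x^3(56-4x-x^2)f_1 . \label{result}
\end{align}

These expressions pass three checks. First, $S_{LL}/24x^2$ and $\Phi_{\lambda\lambda}/12x^2$ reproduce Eqs.~(2.26) and (2.28) of Ref.~\cite{HMT}. Second, for $\lambda=\kappa=\eta=1$ the integrand of (\ref{Phi}) equals $4x^2{\cal F}/(wtu)^2$, where ${\cal F}$ is the polynomial in Eq.~(50) of Ref.~\cite{CKY}. This comparison involves all six entries of (\ref{S}). Third, the first five orders in $1-x$ cancel in each entry of (\ref{result}). What remains is $\Phi\simeq2(\lambda-2\eta)^2(1-x)^5$, which also follows directly from (\ref{amp}) for soft neutrinos.

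At the other end of the spectrum we have
\begin{equation}
\Phi(0)=\frac4{15}(\kappa-\lambda)^2+\frac23(\eta-\lambda)^2. \label{zero}
\end{equation}
This is the coefficient, for the present decay, of the known enhancement of spin-2 emission from a non-conserved source \cite{HMT,CKY,Art}. For $\kappa=\lambda$ and $\eta=0$ it equals $2\lambda^2/3$, whereas the contact diagram alone gives $\lambda^2/9$. For non-universal couplings with $\kappa\neq0$, the integral of (\ref{spec}) diverges if $d\le3/2$, and any finite width is governed by the cut imposed.

Real unparticle emission is more singular. Weighting the three-body width with the spectral density $|{\rm Im}\,\Delta|/\pi$ gives
\begin{equation}
\frac{\Gamma(Z\to\nu\bar\nu U)}{\Gamma_\nu}=\frac{|\sin d\pi|}{768\pi^3}\int dx\,x^{d-4}\,\hat\Phi(x). \label{real}
\end{equation}
If scale invariance is exact and $1<d<3$, Eq.~(\ref{zero}) shows that this width can be finite only for universal couplings. We therefore treat that case first.

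For universal couplings $\Phi=\lambda^2x^2R(x)$, where
\begin{align}
R={}&-\tfrac{892}3+140x+172x^2-\tfrac{44}3x^3+(64-204x-188x^2-52x^3)\ell\nonumber\\
&+8x(128+84x-3x^2-4x^3)f_1-384(1+x)f_2+24(1+x)^2(4+x)f_3 . \label{R}
\end{align}
At small $x$ this behaves as $64\ell-892/3$, so no cut is needed:
\begin{equation}
BR=B_0\,\hat\lambda^4\,I(d),\qquad I(d)=\int_0^1x^{2d-2}R(x)\,dx. \label{BRu}
\end{equation}
For integer $2d$ the integral is exact. Let $a_k=\int_0^1x^kf_1\,dx$ and $b_k=k\int_0^1x^{k-1}f_3\,dx$. We integrate by parts, using $x(4-x)f_1'+(2-x)f_1=-3/2$ and the derivatives of $f_2$ and $f_3$ given above, and find
\begin{gather}
a_0=\frac{\pi^2}{12},\qquad (k+1)a_{k+1}=(4k+2)a_k-\frac{3}{2(k+1)},\nonumber\\
b_1=\frac{\pi^2}6-1,\qquad b_k+b_{k+1}=\frac1{k^2}-\frac1{(k+1)^2},\qquad
\int_0^1x^{k-1}f_2\,dx=\frac1{4k^3}-\frac{a_k}{2k}. \label{mom}
\end{gather}
These relations give
\begin{gather}
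I(1)=365\pi^2-\frac{259165}{72}=2.892,\nonumber\\
I(3/2)=0.1400,\qquad I(2)=0.02186,\qquad I(4)=4.06\times10^{-4}. \label{Ivalues}
\end{gather}
Because $R\ge0$, the function $I(d)$ is decreasing, and $\ln I$ is convex by H\"older's inequality. Linear interpolation of $\ln I$ between these values is thus an upper bound, which we use below.

We now constrain the couplings. The neutrino and the left-handed electron belong to one doublet, so (\ref{lag}) necessarily contributes to $e^+e^-\to\gamma\gamma$. At center of mass energy $E$, the helicity amplitudes in Eq.~(3.25) of Ref.~\cite{HMT}, with the resonance propagator replaced by $\Delta$, give
\begin{equation}
\frac{d\sigma}{d\cos\theta}=\frac{2\pi\alpha^2}{E^2}\,\frac{1+\cos^2\theta}{\sin^2\theta}\,\big|1+z\sin^2\theta\big|^2,\qquad
z=-\frac{\lambda\kappa E^4\Delta(E^2)}{32\pi\alpha\,\Lambda^{2d}}, \label{ee}
\end{equation}
for $0\le\cos\theta<1$. It follows that $|z|=|\hat\lambda\hat\kappa|(E/m_Z)^{2d}/(32\pi\alpha)$ and ${\rm Re}\,z=\pm|z|\cos d\pi$. In any angular region, the ratio of the event rate to the QED prediction is
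\begin{equation}
r=1+X\langle\sin^2\theta\rangle+Y\langle\sin^4\theta\rangle . \label{r}
\end{equation}
Here the brackets denote averages over QED events, and $X$ and $Y$ are the averages of $2\,{\rm Re}\,z$ and $|z|^2$ over the beam energies. The two terms can cancel in the total rate even for $|z|\simeq3$. We first exclude this possibility with the angular distribution.

Table~\ref{tab1} summarizes the L3 data at 192--207 GeV \cite{L3}. We computed the QED expectation from the Born cross section and the published luminosities, efficiencies and radiative correction factors. Its total exceeds the 2857 events expected by L3 by about 5\%. We use the L3 normalization and enlarge the error to cover this difference, taking $r=2800/2857=0.98\pm0.06$ for the whole sample.

The ratio of the central to the forward value of $r$ does not depend on the normalization. It is measured to be $\rho=0.968$, with a statistical error of 4.7\%. We add in quadrature 5\%, the largest uncertainty that L3 assigns to a radiative correction factor. Eliminating $X$ from (\ref{r}) gives the prediction
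\begin{equation}
\rho=\frac{1+1.92(r-1)+0.227\,Y}{1+0.535(r-1)-0.088\,Y},
\end{equation}
which increases with $Y$. At $Y=0.81$ it equals 1.25, and $\ln\rho$ exceeds the measured value by $0.254\pm0.095$. Hence $Y<0.81$ at more than 99\% C.L. By convexity, $Y$ is at least the value of $|z|^2$ at the root mean square energy, 201.6 GeV. Scaling to $E_0=196$ GeV, we obtain
\begin{equation}
|z_0|<0.85,\qquad z_0\equiv z(E_0), \label{shape}
\end{equation}
for every $d>1$ and any phase.

Next we use the total rate measured by OPAL for $\cos\theta<0.93$, at a mean energy $E_0$ \cite{OPAL2}. The result, as listed in Ref.~\cite{LEP}, is $r=0.999\pm0.016$, with a theoretical error of 0.010. The angular averages are 0.502 and 0.331, so that at 97\% C.L.
\begin{equation}
\big|1.004\,{\rm Re}\,z_0+0.331\,|z_0|^2\big|<0.041 . \label{rate}
\end{equation}
We use (\ref{rate}) only for $d<2$. There the energy spread and the angular dependence of the efficiency raise the two coefficients by at most about 10\%, and we neglect this gain in sensitivity.

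Let $z_{\max}(d)$ be the largest $|z_0|$ allowed by (\ref{shape}) and (\ref{rate}) for either sign of $\lambda\kappa$. The bound on the couplings is
\begin{equation}
\frac{|\lambda\kappa|}{\Lambda^{2d}}<\frac{32\pi\alpha\,z_{\max}}{|Z_d|\,E_0^{2d}},\qquad\text{that is,}\qquad
|\hat\lambda\hat\kappa|<p\equiv0.734\,(0.2165)^d\,z_{\max}. \label{bound}
\end{equation}
It holds for any $\eta$ and any ratio $\kappa/\lambda$, and is listed in Table~\ref{tab2}.

For universal couplings (\ref{BRu}) now gives $BR<B_0\,p^2I(d)$. If $1<d\le1.35$, then $z_{\max}<0.1$ and this bound is below $2.5\times10^{-11}$. If $d\ge1.35$, then (\ref{shape}) and (\ref{Ivalues}) give $7.3\times10^{-11}$. For all $d>1$ the unparticle contribution therefore satisfies
\begin{equation}
BR(Z\to\nu\bar\nu\gamma\gamma)<10^{-10}. \label{ceiling}
\end{equation}

Finally we drop universality. We take $1<d<2$ and assume only that the continuum extends down to a mass of 1 GeV, or $x_0=1.20\times10^{-4}$. The ratio (\ref{real}) applies to charged leptons as well, and so multiplies a total leptonic width of 753 MeV. The measured $Z$ width is $2495.5\pm2.3$ MeV, compared with $2494\pm1$ MeV in the SM \cite{PDG}. Allowing 7.5 MeV for new decays (99\% C.L.) limits the ratio to 0.01. Since $\int_{x_0}^{4x_0}x^{d-4}dx\ge\frac{15}{32}x_0^{d-3}$, there is a point in $[x_0,4x_0]$ at which
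\begin{equation}
\hat\Phi(x)<\beta^2\equiv\frac{508\,x_0^{3-d}}{|\sin d\pi|}.
\end{equation}

Split the scaled couplings into $\hat\lambda(1,1,1)$ and $(0,\hat\kappa-\hat\lambda,\hat\eta-\hat\lambda)$. Let $\Psi(x)$ be the form (\ref{Phi}) evaluated on the second part, and let $\delta^2=\Psi(0)$. The triangle inequality gives
\begin{equation}
\big|\hat\Phi^{1/2}-\Psi^{1/2}\big|\le|\hat\lambda|\,xR^{1/2}. \label{tri}
\end{equation}
On $[x_0,4x_0]$, Eqs.~(\ref{result}) and (\ref{R}) give $\Psi^{1/2}\ge0.99\,\delta$ and $xR^{1/2}<0.007$. Hence $0.99\,\delta<\beta+0.007|\hat\lambda|$. Moreover, neither $|\hat\lambda|$ nor $|\hat\kappa|$ exceeds $|\hat\lambda\hat\kappa|^{1/2}+|\hat\kappa-\hat\lambda|$, and $|\hat\kappa-\hat\lambda|\le\sqrt{15}\,\delta/2$ by (\ref{zero}). Combining these inequalities with (\ref{bound}), we find
\begin{equation}
|\hat\lambda|,\,|\hat\kappa|<h\equiv1.02\sqrt p+2\beta,\qquad \delta<\frac{\beta+0.007h}{0.99}. \label{each}
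\end{equation}
As $|\hat\eta-\hat\lambda|\le\sqrt{3/2}\,\delta$, all three couplings are bounded.

The moments (\ref{mom}) give $\int_0^1\Phi_{\kappa\kappa}\,dx=0.0579$ and $\int_0^1\Phi_{\eta\eta}\,dx=0.3415$. By the Cauchy--Schwarz inequality, $\int_0^1\Psi\,dx\le0.73\,\delta^2$. We impose $m_{\gamma\gamma}>5$ GeV, the range searched in Ref.~\cite{OPAL1}, which corresponds to $x>x_c=3.01\times10^{-3}$. Inserting (\ref{tri}) into (\ref{spec}) and using $x^{2d-4}\le x_c^{2d-4}$ in the term with $\Psi$, we obtain for arbitrary couplings
\begin{equation}
BR(m_{\gamma\gamma}>5\ {\rm GeV})<B_0\,h^2\Big[h\sqrt{I(d)}+0.87\,x_c^{d-2}(\beta+0.007h)\Big]^2. \label{general}
\end{equation}
This is the last column of Table~\ref{tab2}. The three experimental conditions fail with probabilities of at most about 1\%, 3\% and 1\%, so the bounds hold jointly at 95\% C.L.

\section{Conclusion}

Equations (\ref{spec}) and (\ref{result}) give the complete tree-level diphoton spectrum for the interactions (\ref{lag}). Table~\ref{tab2} shows that the limit on $|\lambda\kappa|/\Lambda^{2d}$ improves on Ref.~\cite{Sahin} by a factor between 70 and 18000. The allowed value of $|z_0|$ is largest around $d=3/2$, where the interference with QED is small. The region allowed in Ref.~\cite{Sahin} is unbounded along both coupling axes, and (\ref{each}) closes it.

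For universal couplings the branching ratio lies more than four orders of magnitude below the direct limit. For arbitrary couplings it is at most $10^{-8}$ at the tabulated dimensions up to $d=1.9$. This last bound weakens near integer $d$, where real emission is suppressed by $\sin d\pi$.

Unitarity of a conformal hidden sector requires $d\ge4$ and changes the lower-spin parts of the propagator \cite{GIR}. Those parts drop out of (\ref{spec}) and (\ref{ee}), and the normalization of the spin-2 part cancels between the two processes. In this range (\ref{shape}) and (\ref{Ivalues}) give $BR<3\times10^{-17}$ for universal couplings. For $d>2$ our bounds refer to the exchange (\ref{prop}) alone, without the contact interactions that generally accompany it.

We have assumed that (\ref{lag}) and (\ref{prop}) hold up to 209 GeV, and that virtual corrections do not hide new decays in the $Z$ width. The numerical limits use published data, Gaussian errors, and the efficiencies and radiative corrections of QED events. No detector simulation was performed. For nearly integer $d$ the coefficient $z$ is almost real, so the combined LEP graviton fit \cite{LEP} can be used in (\ref{bound}); it lowers $z_{\max}$ by about a factor of two there.

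Other constraints can be stronger under further assumptions, and we do not claim to improve on them where they apply. Diphoton production in parton collisions \cite{Kumar} requires couplings to quarks or gluons. Astrophysical and fifth-force bounds \cite{astro} require scale invariance far below 1 GeV. Photon fusion at the LHC \cite{SI} probes the same product $\lambda\kappa$ and could extend the limits found here.

\begin{table}[h]
\caption{L3 photon-pair events at 192--207 GeV, with the QED expectations and angular averages computed from Tables 1 and 4 of Ref.~\cite{L3}. \label{tab1}}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Region & Observed & QED & $\langle\sin^2\theta\rangle$ & $\langle\sin^4\theta\rangle$\\
\hline
Central, $\cos\theta<0.4$ & 609 & 668 & 0.942 & 0.890\\
Forward, $0.6<\cos\theta<0.96$ & 1753 & 1862 & 0.262 & 0.096\\
All, $\cos\theta<0.96$ & 2800 & 3015 & 0.490 & 0.345\\
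\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{Upper bounds at 95\% C.L. The third column is the square of the bound tabulated in Ref.~\cite{Sahin}. The fifth column refers to the whole spectrum, and the sixth to $m_{\gamma\gamma}>5$ GeV. \label{tab2}}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & & \multicolumn{2}{c}{$|\lambda\kappa|/\Lambda^{2d}$ (GeV$^{-2d}$)} & \multicolumn{2}{c}{$BR(Z\to\nu\bar\nu\gamma\gamma)$}\\
$d$ & $z_{\max}$ & Ref.~\cite{Sahin} & Eq.~(\ref{bound}) & Universal & Any couplings\\
\hline
1.01 & 0.0414 & $8.8\times10^{-5}$ & $7.4\times10^{-7}$ & $3.8\times10^{-12}$ & $1\times10^{-8}$\\
1.1 & 0.0436 & $9.1\times10^{-5}$ & $4.3\times10^{-7}$ & $1.9\times10^{-12}$ & $7\times10^{-10}$\\
1.2 & 0.0516 & $9.2\times10^{-5}$ & $2.6\times10^{-7}$ & $1.1\times10^{-12}$ & $3\times10^{-10}$\\
1.3 & 0.0724 & $8.7\times10^{-5}$ & $1.9\times10^{-7}$ & $8.3\times10^{-13}$ & $3\times10^{-10}$\\
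1.4 & 0.85 & $7.8\times10^{-5}$ & $1.1\times10^{-6}$ & $4.6\times10^{-11}$ & $2\times10^{-9}$\\
1.5 & 0.352 & $6.4\times10^{-5}$ & $2.2\times10^{-7}$ & $3.2\times10^{-12}$ & $5\times10^{-10}$\\
1.6 & 0.85 & $4.8\times10^{-5}$ & $2.5\times10^{-7}$ & $9.4\times10^{-12}$ & $9\times10^{-10}$\\
1.7 & 0.0724 & $3.2\times10^{-5}$ & $9.0\times10^{-9}$ & $3.5\times10^{-14}$ & $3\times10^{-10}$\\
1.8 & 0.0516 & $1.8\times10^{-5}$ & $2.5\times10^{-9}$ & $9.0\times10^{-15}$ & $7\times10^{-10}$\\
1.9 & 0.0436 & $7.6\times10^{-6}$ & $6.0\times10^{-10}$ & $3.3\times10^{-15}$ & $4\times10^{-9}$\\
1.95 & 0.0419 & $3.4\times10^{-6}$ & $2.2\times10^{-10}$ & $2.2\times10^{-15}$ & $3\times10^{-8}$\\
1.99 & 0.0414 & $6.2\times10^{-7}$ & $3.5\times10^{-11}$ & $1.6\times10^{-15}$ & $1\times10^{-6}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
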